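# Stably irrational quadric bundles by reduction modulo 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schreieder proved that smooth, unirational, stably irrational complex $r$-fold quadric bundles over rational $n$-folds exist whenever $1\le r\le 2^n-2$. We give a short elementary proof. We write down an equation modulo 2 and show that no complex quadric bundle lifting it is stably rational. The obstruction is an $n\times n$ Jacobian determinant. The proof uses no cohomology, no Chow groups, no theory of Pfister forms, and no resolutions or alterations.

## 1. Introduction

An *$r$-fold quadric bundle* is a flat morphism $X\to S$ of projective varieties whose generic fibre is a smooth quadric of dimension $r$. It is called *smooth* if $X$ is smooth. We give a new proof of the following theorem.

**Theorem 1** (Schreieder [S1, Theorem 1]). *Let $n,r$ be positive integers with $r\le 2^n-2$, and let $m\le n$ be the integer with $2^{m-1}-1\le r\le 2^m-2$. Then there is a smooth unirational complex $r$-fold quadric bundle over $\mathbb P^{n-m}\times\mathbb P^m$ that is not stably rational.*

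The bound is sharp. For $r>2^n-2$, Lang's theorem [L] implies that every complex $r$-fold quadric bundle over a rational $n$-fold is rational.

### Known results and proofs

Singular examples with $r\le 6$ come from Artin–Mumford [AM] and Colliot-Thélène–Ojanguren [CTO]. Smooth examples with $r=1,2$ come from [V, HKT, HPT], by the specialization method of Voisin [V] and Colliot-Thélène–Pirutka [CTP].

Schreieder's proof of the general case degenerates to a quadric bundle with a nonzero unramified cohomology class, and relies on Voevodsky's proof of the Milnor conjecture. The method has since been simplified in several ways.

- Colliot-Thélène [CT] replaced specialization of Chow groups by specialization of $R$-equivalence.
- Schreieder [S2] found simpler examples, based on the symbol $(x_1,\dots,x_n)$ and a second degeneration. The version in [S3] does not need the Milnor conjecture. See also the survey [S4].
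- Recent streamlined versions, with new applications to hypersurfaces, are due to Hotchkiss [H] and Böhning–von Bothmer–Pirutka–Zhang [BBPZ].

To my knowledge, these are the simplest existing routes to Theorem 1. In each, one proves that a Galois cohomology class is unramified and that it is nonzero. One then evaluates it on a resolution or alteration of the special fibre, using purity, and proves that it vanishes over the singular locus.

### What is new

We replace all these steps by a direct calculation with derivations in characteristic 2.

Fix $n\ge2$, $r\ge1$, and integers $d_0,\dots,d_{r+1}\ge0$ of the same parity. A *form of type $(d_i)$* is a polynomial
$$
q(x;z)=\sum_{0\le i\le j\le r+1}a_{ij}(x_0,\dots,x_n)\,z_iz_j ,
$$
where $a_{ij}$ is homogeneous of degree $(d_i+d_j)/2$. It defines a hypersurface $X_q$ in the projective bundle of lines in $\bigoplus_i\mathcal O_{\mathbb P^n}(-\lfloor d_i/2\rfloor)$.

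Suppose that $M_0,\dots,M_{r+1}$ are distinct squarefree monomials in $x_0,\dots,x_n$ and that
$$
d_i-\deg M_i\in 2\mathbb Z_{\ge0}\ \text{ for all } i,\qquad \gcd(M_0,M_1)=1,\qquad d_0+d_1\ge 2n+2. \tag{1}
$$
Put $h=x_0+\dots+x_n$, and define the following form of type $(d_i)$ with integer coefficients:
$$
q_0=\sum_{i=0}^{r+1}h^{d_i-\deg M_i}M_i\,z_i^2\;+\;h^{(d_0+d_1)/2-n-1}\,x_0x_1\cdots x_n\,z_0z_1. \tag{2}
$$
The degrees of the $M_i$ have the same parity, so *the $M_i$ remain distinct after setting $x_0=1$*.

A variety $X$ is *retract rational* if there are nonempty open sets $U\subset X$ and $V\subset\mathbb A^N$ and morphisms $U\to V\to U$ whose composite is the identity. Stably rational complex varieties are retract rational. All absolute values in this paper are non-archimedean.

**Theorem 2.** *Fix an absolute value on $\mathbb C$ with $|2|<1$. Let $q$ be a complex form of type $(d_i)$ such that $X_q\to\mathbb P^n$ is a quadric bundle. If every coefficient of $q-q_0$ has absolute value less than $1$, then $X_q$ is not retract rational.*

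*In particular, this applies when $q$ has integer coefficients and $q\equiv q_0 \pmod 2$.*

Theorem 2 and its proof, in §§2–3, are the contribution of this paper. Theorem 1 follows in §4 by Bertini's theorem, with examples defined over $\mathbb Q$. We also recover [S1, Theorem 3], on very general quadric bundles, with a smaller degree bound. We do not reprove the further results of [S1] on unramified cohomology, decompositions of the diagonal, or density of rational fibres.

### Ideas taken from elsewhere

Obstructing rationality by differential forms in positive characteristic is Kollár's idea [K1]. Totaro [T] adapted it to stable rationality, and Ahmadinezhad–Okada [AO] applied it to conic bundles. Those arguments resolve the singularities of the special fibre, which we avoid.

Our determinant is the value of $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$ on $n$ derivations. This differential form is the characteristic 2 analogue of Schreieder's symbol, and the use of squarefree monomials follows [S2]. Formula (3) below has a counterpart in [H], proved there in characteristic different from 2 by Hensel's lemma.

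Applying $R$-equivalence to the generic point is the strategy of [CT]. Lemma 5 is a version of the known specialization of $R$-equivalence (Kollár [K2], Madore), and we prove it directly.

### Background and one definition

Besides Bertini's theorem, we use two textbook facts about absolute values [B, Chapter VI].

- An absolute value on a field $k$ with residue field $\kappa$ has a *Gauss extension* to $k(t_1,t_2,\dots)$. On polynomials, it is the largest absolute value of a coefficient. It has the same value group, and its residue field is $\kappa(t_1,t_2,\dots)$.
- An absolute value extends to any algebraic extension. For a finite extension, the ramification index times the residue degree is at most the degree.

In particular, the $2$-adic absolute value extends to $\mathbb C$. The value group $|\mathbb C^*|$ is divisible, because $\mathbb C$ is algebraically closed.

Let $q$ be a form of type $(d_i)$ over a field $k$. We call two points $p,p'\in\mathbb P^n(k)$ **$q$-linked** if there are nonzero vectors $\gamma\in k(T)^{n+1}$ and $z\in k(T)^{r+2}$ such that $q(\gamma;z)=0$ and the morphism $\mathbb P^1_k\to\mathbb P^n_k$ defined by $\gamma$ sends $0$ to $p$ and $\infty$ to $p'$.

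We may multiply $\gamma$ by any $\lambda\in k(T)^*$, provided we multiply each $z_i$ by $\lambda^{-\lfloor d_i/2\rfloor}$. We may also rescale $z$. Thus $\gamma$ and $z$ can be taken to be vectors of polynomials. In that case $p$ and $p'$ are given by the lowest and highest nonzero coefficient vectors of $\gamma$.

## 2. The calculation in characteristic 2

Let $F$ be a field with an absolute value. Call a derivation $E\colon F\to F$ *logarithmic* if $|Ef|\le|f|$ for all $f\in F$. Logarithmic derivations form a module over the valuation ring of $F$.

**Lemma 3.** *Let $F$ have characteristic $2$, and let $u=(1,u_1,\dots,u_n)$ with $u_j\in F^*$. Suppose that*

1. *$q_0(u;z)=0$ for some nonzero $z\in F^{r+2}$;*
2. *there are logarithmic derivations $E_1,\dots,E_n$ with $|\det(E_iu_j/u_j)|=1$.*

*Then $|u_j|=1$ for all $j$.*

*Proof.* The matrix $(E_iu_j/u_j)$ is invertible over the valuation ring. After replacing the $E_i$ by linear combinations, we may assume that it is the identity matrix.

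For $I\subset\{1,\dots,n\}$, put $u_I=\prod_{j\in I}u_j$. We claim that
$$
\Big|\sum_I u_I\,y_I^2\Big|=\max_I|u_I\,y_I^2|\qquad\text{for all }y_I\in F. \tag{3}
$$
Derivations kill squares in characteristic 2. So $E_j$ fixes the term $u_Iy_I^2$ if $j\in I$, and kills it otherwise. The operator
$$
\prod_{j\in I}E_j\ \prod_{j\notin I}(1-E_j)
$$
therefore sends the sum in (3) to its $I$-th term. This operator does not increase absolute values, which gives $\ge$ in (3). The ultrametric inequality gives $\le$.

Put $u_0=1$ and $H=h(u)=1+u_1+\dots+u_n$. By (3),
$$
|H|=\max_{0\le j\le n}|u_j|. \tag{4}
$$
In particular, $H\ne0$. Write the equation $q_0(u;z)=0$ as
$$
A_0+\dots+A_{r+1}=B,
$$
where $A_i=H^{d_i-\deg M_i}M_i(u)z_i^2$ and $B$ is the value of the last term of (2). Each $A_i$ is a square times some $u_I$, and different indices $i$ give different sets $I$. Hence (3) gives
$$
|B|=\max_i|A_i|>0. \tag{5}
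$$
On the other hand, (2) shows that
$$
B^2=A_0A_1\cdot G\Big(\frac{u_0}{H},\dots,\frac{u_n}{H}\Big),
\qquad\text{where } G=\frac{(x_0\cdots x_n)^2}{M_0M_1}.
$$
By (5), the last factor has absolute value at least 1. Since $M_0$ and $M_1$ are squarefree and coprime, $G$ is a monomial divisible by every variable. By (4), $|u_j/H|\le1$ for every $j$. Therefore $|u_j|=|H|$ for all $0\le j\le n$, and the lemma follows from $u_0=1$. ∎

Now let $\ell$ be a field of characteristic 2 with derivations $D_1,\dots,D_n$. Call a point of $\mathbb P^n(\ell)$ **good** if it has the form $(1:p_1:\dots:p_n)$ with all $p_j\neq0$ and
$$
\det(D_ip_j/p_j)\ne0 .
$$

**Proposition 4.** *If $p,p'\in\mathbb P^n(\ell)$ are $q_0$-linked and $p$ is good, then $p'$ is good.*

*Proof.* Let $(\gamma,z)$ be a link from $p$ to $p'$. Since $p$ is good, we may take $\gamma=(1,u_1,\dots,u_n)$, where each $u_j\in\ell(T)^*$ is a unit at $T=0$. Thus condition 1 of Lemma 3 holds for $F=\ell(T)$.

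Extend the $D_i$ to $\ell(T)$ by $D_iT=0$, and put
$$
J=\det(D_iu_j/u_j)\in\ell(T).
$$
The $D_i$ commute with evaluation at $0$ and at $\infty$, for functions regular at these points. In particular, $J(0)\neq0$.

We will use the following observation. Let $R\subset\ell(T)$ be the local ring of a closed point of $\mathbb P^1_\ell$, with uniformizer $\pi$. A derivation $E$ with $E(R)\subset R$ and $E\pi\in\pi R$ is logarithmic for the $\pi$-adic absolute value. Indeed, if $f=w\pi^e$ with $w\in R^*$, then
$$
Ef/f=Ew/w+e\,E\pi/\pi\in R .
$$

*The function $J$ has no pole on the affine line.* Let $\pi\in\ell[T]$ be irreducible, and let $R=\ell[T]_{(\pi)}$. Every $D_i$ preserves $R$. One of the elements $D_i\pi$ divides all the others in $R$. After renumbering, we have $D_i\pi=c_iD_1\pi$ with $c_i\in R$ for $i\ge2$. By the observation, the derivations
$$
E_1=\pi D_1,\qquad E_i=D_i-c_iD_1\quad(2\le i\le n)
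$$
are logarithmic. Hence
$$
\pi J=\det(E_iu_j/u_j)\in R .
$$
Suppose that $J\notin R$. Then $\pi J$ is a unit of $R$, so Lemma 3 shows that all $u_j$ are units of $R$. But then all $D_iu_j/u_j$ lie in $R$, and so does $J$. This is a contradiction.

*The point at infinity.* The $D_i$ preserve the local ring at $\infty$ and kill its uniformizer $1/T$, so they are logarithmic there. Thus $J$ has no pole at $\infty$ either. It is therefore constant, equal to $J(0)\ne0$.

Now apply Lemma 3 at $\infty$, with $E_i=D_i$. It shows that all $u_j$ are units at $\infty$. So $p'=(1:u_1(\infty):\dots:u_n(\infty))$ has nonzero coordinates, and its determinant is $J(\infty)\neq0$. ∎

## 3. Proof of Theorem 2

For a field $L$ with an absolute value and residue field $\ell$, write $p\mapsto\bar p$ for the reduction map $\mathbb P^n(L)\to\mathbb P^n(\ell)$.

**Lemma 5.** *Suppose that $|L^*|$ is divisible. Let $q$ be a form of type $(d_i)$ over the valuation ring of $L$, with reduction $\bar q$. If $p,p'\in\mathbb P^n(L)$ are $q$-linked, then $\bar p$ and $\bar p'$ are joined by a finite sequence of points of $\mathbb P^n(\ell)$ in which consecutive points are $\bar q$-linked.*

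*Proof.* Choose a link $(\gamma,z)$ with polynomial entries, and write $\gamma=\sum_i v_iT^i$ with $v_i\in L^{n+1}$. Let $\|v\|$ denote the largest absolute value of a coordinate of $v$.

Consider the Newton polygon of $\gamma$, that is, the upper convex hull of the points $(i,\log\|v_i\|)$ with $v_i\ne0$. Its first and last vertices correspond to $p$ and $p'$. It suffices to show that $\overline{[v_a]}$ and $\overline{[v_b]}$ are $\bar q$-linked whenever $a<b$ are the indices of consecutive vertices.

Since $|L^*|$ is divisible, there are $c,\lambda\in L^*$ with
$$
\|\lambda c^av_a\|=\|\lambda c^bv_b\|=1 .
$$
By convexity, $\|\lambda c^iv_i\|\le1$ for all $i$, with strict inequality if $i<a$ or $i>b$. Hence $\lambda\gamma(cT)$ reduces to a vector $\delta\in\ell[T]^{n+1}$ whose lowest and highest nonzero coefficients represent $\overline{[v_a]}$ and $\overline{[v_b]}$.

The equation $q(\lambda\gamma(cT);w)=0$ has a nonzero solution $w\in L[T]^{r+2}$, namely $w_i=\lambda^{-\lfloor d_i/2\rfloor}z_i(cT)$. Rescale $w$ so that the largest absolute value of its coefficients is 1. Then $\bar w\ne0$ and $\bar q(\delta;\bar w)=0$. ∎

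*Proof of Theorem 2.* Write $X=X_q$ and $L=\mathbb C(X)$. Let $\kappa$ be the residue field of $\mathbb C$. It has characteristic 2, and $q$ reduces to $q_0$ over $\kappa$.

**Step 1: an absolute value on $L$, and derivations on its residue field.** Work in the chart $x_0=z_1=1$. Give
$$
K=\mathbb C(x_1,\dots,x_n,z_2,\dots,z_{r+1})
$$
the Gauss absolute value. Its residue field is $k=\kappa(x_1,\dots,x_n,z_2,\dots,z_{r+1})$. The field $L$ is obtained from $K$ by adjoining a root $z_0$ of $q$. As a polynomial in $z_0$, the form $q$ is quadratic, its coefficients lie in the valuation ring of $K$, and its leading coefficient is a unit.

The reduction $q_0\in k[z_0]$ is separable, because its coefficient of $z_0$ is nonzero. It is also irreducible. To see this, view $q_0$ as a polynomial in $z_0,z_2$ over $\kappa(x_1,\dots,x_n,z_3,\dots,z_{r+1})$. Its part of top degree is
$$
h^{d_0-\deg M_0}M_0\,z_0^2+h^{d_2-\deg M_2}M_2\,z_2^2 .
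$$
This binary form is irreducible, since the powers of $h$ are squares and $M_2/M_0$ is not. Hence $q_0$ is irreducible in these two variables, and so in $k[z_0]$ by Gauss's lemma.

Extend the absolute value to $L$. Then $|z_0|\le1$, so the residue field $\ell$ of $L$ contains $k[z_0]/(q_0)$. Since $[L:K]=2$, it follows that
$$
\ell=k[z_0]/(q_0),\qquad |L^*|=|K^*|=|\mathbb C^*| .
$$
In particular, $|L^*|$ is divisible. As $\ell/k$ is separable, the $\kappa$-derivations $D_i=x_i\,\partial/\partial x_i$ of $k$, for $1\le i\le n$, extend to $\ell$.

With respect to these derivations, the point $(1:x_1:\dots:x_n)\in\mathbb P^n(\ell)$ is good, because its matrix is the identity. No point of $\mathbb P^n(\kappa)$ is good, because the $D_i$ vanish on $\kappa$.

**Step 2: the contradiction.** Suppose that $X$ is retract rational. Choose nonempty open sets $U\subset X$ and $V\subset\mathbb A^N$, and morphisms $s\colon U\to V$ and $\rho\colon V\to U$ with $\rho\circ s=\mathrm{id}$. Let $\eta\in U(L)$ be the generic point, and choose $v\in V(\mathbb C)$. The rational map
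$$
\mathbb P^1_L\dashrightarrow X_L,\qquad T\longmapsto\rho\Big(\frac{s(\eta)+Tv}{1+T}\Big)
$$
sends $0$ to $\eta$ and $\infty$ to $\rho(v)\in X(\mathbb C)$. Projecting to the base, we see that $(1:x_1:\dots:x_n)\in\mathbb P^n(L)$ is $q$-linked to a point $p'\in\mathbb P^n(\mathbb C)$.

The reduction of the first point is good. By Lemma 5 and Proposition 4, $\bar p'$ is good as well. But $\bar p'\in\mathbb P^n(\kappa)$, which contradicts Step 1. ∎

## 4. Proof of Theorem 1

We prove the following statement, in which the base is a single projective space.

**Theorem 6.** *Let $1\le r\le2^n-2$. There is a smooth unirational complex $r$-fold quadric bundle over $\mathbb P^n$, given by an equation with integer coefficients, that is not retract rational.*

*Proof.* The hypothesis forces $n\ge2$. There are $2^n\ge r+2$ squarefree monomials of even degree in $x_0,\dots,x_n$. Choose distinct ones $M_0,\dots,M_{r+1}$ with
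$$
M_0=1,\qquad M_1=x_0x_1,\qquad M_2=x_0x_2 .
$$
Put $d_1=2n+2$, and $d_i=\deg M_i$ for $i\ne1$. Then (1) holds, and
$$
q_0=z_0^2+x_0x_1h^{2n}z_1^2+x_0x_2z_2^2+\sum_{i=3}^{r+1}M_iz_i^2+x_0x_1\cdots x_n\,z_0z_1 .
$$

In a form $q$ of this type, $a_{00}$, $a_{02}$ and $a_{22}$ have degrees $0$, $1$ and $2$. Each of the following conditions holds on a nonempty Zariski open subset of the complex vector space of all such forms:

- **(a)** $X_q$ is smooth.
- **(b)** $a_{00}\neq0$, and the generic fibre $Q$ of $X_q\to\mathbb P^n$ is smooth.
- **(c)** The quadric $Z=\{a_{00}w^2+a_{02}(x)w+a_{22}(x)=0\}\subset\mathbb P^{n+1}$ is smooth.

For (b) and (c), diagonal forms show that the open set is nonempty. Condition (a) follows from Bertini's theorem, since the linear system contains all $x_j^{d_i}z_i^2$ and so has no base points.

The integer forms congruent to $q_0$ modulo 2 are Zariski dense in this vector space. Choose one of them, $q$, satisfying (a)–(c).

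Since $a_{00}$ is a nonzero constant, every fibre of $X_q\to\mathbb P^n$ is a quadric hypersurface in $\mathbb P^{r+1}$. The morphism is therefore flat. Its generic fibre $Q$ is a smooth quadric of dimension $r\ge1$, so $X_q$ is integral. Thus $X_q$ is a smooth $r$-fold quadric bundle. By Theorem 2, it is not retract rational.

It remains to prove unirationality, for which we use the classical multisection argument. The smooth complex quadric $Z$ is rational, and it is a double cover of $\mathbb P^n$. In the chart $x_0=1$, the quadric $Q$ has the $\mathbb C(Z)$-point
$$
z_0=w,\qquad z_2=1,\qquad z_i=0\quad(i\ne0,2).
$$
A smooth quadric with a rational point is rational. So the function field of $Q_{\mathbb C(Z)}$ is purely transcendental over $\mathbb C(Z)$, and hence over $\mathbb C$. It contains $\mathbb C(X_q)$, so $X_q$ is unirational. ∎

*Proof of Theorem 1.* Since $1\le r\le2^m-2$, Theorem 6 gives a smooth unirational $r$-fold quadric bundle $X\to\mathbb P^m$ that is not stably rational. Then
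$$
\mathbb P^{n-m}\times X\longrightarrow\mathbb P^{n-m}\times\mathbb P^m
$$
is a smooth unirational $r$-fold quadric bundle. Its total space is stably birational to $X$, so it is not stably rational. ∎

## 5. Very general quadric bundles

Schreieder also proved [S1, Theorem 3] that a very general quadric bundle of type $(d_i)$ over $\mathbb P^n$ is not stably rational when $2^{n-1}-1\le r\le2^n-2$ and all $d_i\ge2^n+n-1$. This follows from Theorem 2 as well.

**Corollary 7.** *Let $1\le r\le2^n-2$, and let $d_0,\dots,d_{r+1}\ge n+1$ have the same parity. Let $X_q\to\mathbb P^n$ be a complex quadric bundle of type $(d_i)$. If the coefficients of $q$ are algebraically independent over $\mathbb Q$, as they are for very general $q$, then $X_q$ is not retract rational.*

*Proof.* There are $2^n$ squarefree monomials whose degree has the parity of the $d_i$, and all have degree at most $n+1$. Choose $r+2$ of them, with $M_0=1$ in the even case and $(M_0,M_1)=(x_0,x_1)$ in the odd case. Then (1) holds.

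The coefficients of $(q-q_0)/2$ are algebraically independent over $\mathbb Q$. Take the Gauss extension of the $2$-adic absolute value with these coefficients as variables, and extend it to $\mathbb C$. Every coefficient of $q-q_0$ then has absolute value $|2|<1$, so Theorem 2 applies. ∎
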